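# A Short Route from Positive Energy to Holomorphic Induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected BCH Fréchet–Lie group with a smooth $\mathbb R$-action $\alpha$ satisfying the usual growth and splitting conditions, and let $H:=(G^\alpha)_0$. We give a short proof of the following theorem of Niestijl. If the $G$-analytic vectors are dense in the energy-zero subspace of a ground state representation of $G\rtimes_\alpha\mathbb R$, then its restriction to $G$ is holomorphically induced from the $H$-representation on that subspace. The two representations have isomorphic commutants, and the second determines the first. We also prove the converse and the version for general positive energy representations. The argument rests on a restriction property of scalar analytic functions on $G$ and on one elementary Fourier lemma. Unlike the original proof, it does not require $G$ to be regular.

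## 1 Introduction

Let $\alpha$ be a smooth action of $\mathbb R$ on a connected Lie group $G$, possibly of infinite dimension. In a positive energy representation of $G$, this action is implemented by unitary operators $e^{itA}$ with $A\ge0$. The connected fixed point group $H$ acts on $\ker A$, and one would like to recover the whole representation from this smaller one.

Holomorphic induction is the standard tool for doing so. It underlies the classification of positive energy representations of loop groups [PS86]. Neeb developed it for Banach–Lie groups [Nee13] and for certain Fréchet–Lie groups [Nee14, App. C], assuming the representation of $H$ to be norm-continuous. Neeb and Russo [NR24] showed that the recovery can fail for general ground state representations. Niestijl [Nie26] proved that, for regular BCH Fréchet–Lie groups, norm-continuity can be replaced by density of analytic vectors.

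The proof in [Nie26] has two parts. The first obtains uniqueness from reproducing kernel Hilbert spaces, and treats commutants by a separate von Neumann algebra argument. The second compares spectra by embedding the space of smooth vectors in a space of jets. This requires an extension of Arveson's spectral theory to a wider class of actions, with estimates for completed tensor products, operator spaces and spaces of polynomials. It also requires completeness of the space of smooth vectors, which is where regularity enters.

Our aim is to prove the same results without these constructions. In place of the first part, we isolate a space $\mathcal F$ of scalar analytic functions on $G$ that is stable under $f\mapsto\overline{f(\,\cdot^{-1})}$ and on which restriction to $H$ is injective. The relevant matrix coefficients lie in $\mathcal F$ as soon as *one* of their two vectors is analytic. Hence every unitary $H$-intertwiner extends, whether or not it is known to preserve analytic vectors. This gives uniqueness and the commutant theorem together. In place of the second part, we apply one raising operator at a time, and control its effect by restricting a function of two real variables to the diagonal. No topology on the smooth vectors is needed.

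Several ideas are borrowed. Comparing Taylor coefficients with an analytic vector on either side, and generating the representation by raising operators, both occur in [Nie26, §§4.3, 4.4, 7]. Injectivity of restriction to $H$ is an analogue of the big cell argument of Borel–Weil theory. Deducing the commutant from the extension of unitaries is taken from [NR24, §2.3]. Lemma 5.1.2 is a half-line case of the spectral translation formula [NSZ15, Thm. 3.1], which goes back to [Arv74]; we prove it directly.

Beyond basic analysis and locally convex Lie theory, we quote one result, Theorem 2.1.1. It is also used in [Nie26], and the theorem stated in the abstract does not depend on it. We do not revisit the strongly-entire vectors or the geometric induction of [Nie26], which play no role in that theorem. Numbered references to [Nie26] follow the arXiv version.

### Structure of the paper

- Section 2 fixes notation.
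- Section 3 proves the restriction property, and derives from it a criterion for holomorphic induction, uniqueness, and the commutant theorem.
- Section 4 contains the Fourier lemma.
- Section 5 proves the main results, which are Theorems 7.1.6 and 7.1.17 and Corollaries 7.1.10 and 7.1.11 of [Nie26], without regularity.
- Section 6 gives examples. Appendix A, which is not needed for the main results, treats induction from non-trivial extensions.

## 2 Preliminaries

### 2.1 Analytic functions and analytic vectors

Throughout, $G$ is a connected BCH Fréchet–Lie group with Lie algebra $\mathfrak g$. Thus $G$ is analytic, and its exponential map $\xi\mapsto e^\xi$ is an analytic local diffeomorphism at $0$. We denote the conjugation of $\mathfrak g_{\mathbb C}$ by $\theta$. For a smooth function $f$ on $G$ and $\xi\in\mathfrak g$, put

$$(L_\xi f)(g):=\tfrac{d}{dt}\big|_{0}f(ge^{t\xi}),\qquad (R_\xi f)(g):=\tfrac{d}{dt}\big|_{0}f(e^{t\xi}g),$$

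and extend complex linearly in $\xi$. These operators preserve analyticity and satisfy

$$[L_\xi,L_\eta]=L_{[\xi,\eta]},\qquad [L_\xi,R_\eta]=0,\qquad (L_\xi f)(e)=(R_\xi f)(e).$$

An analytic $f$ satisfies $f(e^\xi)=\sum_n\frac1{n!}(L_\xi^nf)(e)$ for $\xi$ near $0$, and it is zero if it vanishes near $e$. See [BS71, Nee06] for this background.

Unitary representations are strongly continuous, and inner products are linear in the second argument. For a unitary representation $(\rho,\mathcal H)$ of $G$, let $\mathcal H^\infty$ and $\mathcal H^\omega$ be the $G$-invariant spaces of smooth and analytic vectors. A subspace $W$ is *cyclic* if $\rho(G)W$ is total. For $\phi,\psi\in\mathcal H^\infty$, the map $\xi\mapsto d\rho(\xi)\psi$ is continuous on $\mathfrak g_{\mathbb C}$, and

$$\langle\phi,d\rho(\xi)\psi\rangle=-\langle d\rho(\theta\xi)\phi,\psi\rangle.\tag{2.1}$$

We write $c_{w,v}(g):=\langle w,\rho(g)v\rangle$. If $v\in\mathcal H^\infty$, then

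$$L_\xi c_{w,v}=c_{w,d\rho(\xi)v},\qquad (R_\xi c_{w,v})(g)=\langle w,d\rho(\xi)\rho(g)v\rangle.\tag{2.2}$$

**Theorem 2.1.1** ([Nee11, Thm. 5.2]). *A vector $v$ in a unitary representation of an analytic Fréchet–Lie group is analytic if and only if $c_{v,v}$ is analytic near the identity.*

We also use the uniqueness part of the GNS construction.

**Lemma 2.1.2.** *For $j=1,2$, let $V_j$ be a closed cyclic subspace for a unitary $G$-representation $\rho_j$. A unitary $u:V_1\to V_2$ with $c_{uw,uv}=c_{w,v}$ for all $v,w\in V_1$ extends uniquely to a unitary $G$-intertwiner.*

*Proof.* The assignment $\rho_1(g)v\mapsto\rho_2(g)uv$ preserves inner products and maps a total set onto a total set. ∎

### 2.2 Positive energy and ground state representations

Let $\alpha:\mathbb R\to\operatorname{Aut}(G)$ define a smooth action, let $\dot\alpha$ be the induced action on $\mathfrak g_{\mathbb C}$, and put $G^\sharp:=G\rtimes_\alpha\mathbb R$. For a unitary representation $(\rho,\mathcal H)$ of $G^\sharp$, write $U_t:=\rho(e,t)=e^{itA}$ and $\mathcal H(0):=\ker A$.

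The spaces $\mathcal H^\infty$ and $\mathcal H^\omega$ always refer to $G$, and we call $\rho$ *smooth* if $\mathcal H^\infty$ is dense. Each $U_t$ preserves $\mathcal H^\infty$, and $U_td\rho(\xi)=d\rho(\dot\alpha_t\xi)U_t$. A $U$-invariant subspace is cyclic for $G$ if and only if it is cyclic for $G^\sharp$.

**Definition 2.2.1.** A smooth unitary representation of $G^\sharp$ has *positive energy* if $A\ge0$. It is *ground state* if moreover $\mathcal H(0)$ is cyclic. It is *analytically ground state* if, in addition, $\mathcal H(0)\cap\mathcal H^\omega$ is dense in $\mathcal H(0)$.

## 3 Holomorphic induction

In this section $H\subseteq G$ is a closed, connected, locally exponential Lie subgroup with Lie algebra $\mathfrak h$. We fix a decomposition

$$\mathfrak g_{\mathbb C}=\mathfrak n_-\oplus\mathfrak h_{\mathbb C}\oplus\mathfrak n_+,$$

where $\mathfrak n_\pm$ are closed $\operatorname{Ad}_H$-invariant subalgebras exchanged by $\theta$. Put $\mathfrak b_\pm:=\mathfrak h_{\mathbb C}\oplus\mathfrak n_\pm$.

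### 3.1 Restriction to $H$

Call $(L_{\xi_1}\cdots L_{\xi_n}f)(e)$, $n\ge0$, an *ordered derivative* of $f$ if the list $\xi_1,\dots,\xi_n$ consists of elements of $\mathfrak n_+$, then of $\mathfrak h_{\mathbb C}$, then of $\mathfrak n_-$. Any of the three blocks may be empty.

**Lemma 3.1.1.** *A function $f\in C^\omega(G,\mathbb C)$ whose ordered derivatives all vanish is zero.*

*Proof.* Consider the multilinear forms $f_n(\xi_1,\dots,\xi_n):=(L_{\xi_1}\cdots L_{\xi_n}f)(e)$. By hypothesis $f_0=0$. If $f_{n-1}=0$, the commutation relations show that $f_n$ is symmetric. It then vanishes on all lists from $\mathfrak n_+\cup\mathfrak h_{\mathbb C}\cup\mathfrak n_-$, so $f_n=0$. Hence the Taylor series of $f$ is zero. ∎

Define

$$\mathcal F:=\{f\in C^\omega(G,\mathbb C): L_\xi f=0\text{ for }\xi\in\mathfrak n_-,\ \ R_\xi f=0\text{ for }\xi\in\mathfrak n_+\}.$$

**Lemma 3.1.2.** *The space $\mathcal F$ is stable under $f\mapsto f^*$, where $f^*(g):=\overline{f(g^{-1})}$. Restriction to $H$ is injective on $\mathcal F$.*

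*Proof.* The first claim follows from $L_\xi f^*=-(R_{\theta\xi}f)^*$ and $R_\xi f^*=-(L_{\theta\xi}f)^*$.

Let $f\in\mathcal F$ vanish on $H$, and consider an ordered derivative. It is zero if $\xi_n\in\mathfrak n_-$. If $\xi_1\in\mathfrak n_+$, it equals $(L_{\xi_2}\cdots L_{\xi_n}R_{\xi_1}f)(e)=0$. Otherwise all $\xi_j$ lie in $\mathfrak h_{\mathbb C}$, and it is zero because $f|_H=0$. Now apply Lemma 3.1.1. ∎

### 3.2 Holomorphically induced representations

For a unitary representation $(\rho,\mathcal H)$ of $G$, define the $H$-invariant subspaces

$$N(\rho):=\big(d\rho(\mathfrak n_+)\mathcal H^\infty\big)^\perp,\qquad V(\rho):=\overline{N(\rho)\cap\mathcal H^\infty},\qquad \mathcal D(\rho):=N(\rho)\cap\mathcal H^\omega .$$

By (2.1), a smooth vector lies in $N(\rho)$ exactly when $d\rho(\mathfrak n_-)$ annihilates it. So $V(\rho)$ is the space considered in [Nie26], and $\mathcal D(\rho)=V(\rho)\cap\mathcal H^\omega$.

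**Lemma 3.2.1.**

1. *If $v,w\in N(\rho)$ and at least one of them is analytic, then $c_{w,v}\in\mathcal F$.*
2. *If $W\subseteq\mathcal D(\rho)$ is an $H$-invariant cyclic subspace, then $\overline W=V(\rho)=N(\rho)$.*

*Proof.* (1) For analytic $v$ this is immediate from (2.2). For analytic $w$, use $c_{w,v}=c_{v,w}^*$.

(2) Let $w\in N(\rho)$ be orthogonal to $W$. For each $v\in W$, the function $c_{w,v}\in\mathcal F$ vanishes on $H$, and therefore on $G$. Since $W$ is cyclic, $w=0$. ∎

For a unitary representation $(\sigma,V_\sigma)$ of $H$, let $\operatorname{Map}(G,V_\sigma)^H$ be the space of maps satisfying $f(gh)=\sigma(h)^{-1}f(g)$. The group $G$ acts on it by left translation.

**Definition 3.2.2.** We say that $\rho$ is *holomorphically induced* from $\sigma$, and write $\rho=\operatorname{HolInd}_H^G(\sigma)$, if there is a $G$-equivariant linear injection $\Phi:\mathcal H\to\operatorname{Map}(G,V_\sigma)^H$ with the following properties.

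1. The evaluations $\mathcal E_g\psi:=\Phi(\psi)(g)$ are bounded, and $\mathcal E_g\mathcal E_g^*=\mathrm{id}$.
2. With $f_v:=\Phi(\mathcal E_e^*v)$, the space
$$\mathcal D_\Phi:=\{v\in V_\sigma: f_v\text{ is analytic and }L_\xi f_v=0\text{ for all }\xi\in\mathfrak n_+\}$$
is dense in $V_\sigma$.

**Remark 3.2.3.** This is [Nie26, Def. 4.2.2] for the trivial extension of $d\sigma$ to $\mathfrak b_-$. That definition also imposes a differential equation along $\mathfrak h_{\mathbb C}$, which follows from $H$-equivariance. It further requires the domain $\mathcal D_\Phi$ to consist of $\sigma$-analytic vectors and to be $d\sigma(\mathfrak h)$-invariant. Both are automatic: $\sigma(h)v=f_v(h^{-1})$, and differentiating $f_{\sigma(h)v}(g)=f_v(h^{-1}g)$ gives $f_{d\sigma(\eta)v}=-R_\eta f_v$.

Equivariance of $\Phi$ gives $\mathcal E_g=\mathcal E_e\rho(g)^{-1}$. The injections satisfying (1) are therefore exactly the maps $\Phi(\psi)(g)=J^*\rho(g)^{-1}\psi$, where $J=\mathcal E_e^*:V_\sigma\to\mathcal H$ is an $H$-equivariant isometry with cyclic range. Identify $V_\sigma$ with this range. For $v,w\in V_\sigma\cap\mathcal H^\infty$, (2.1) gives

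$$\langle w,(L_\xi f_v)(g)\rangle=\langle d\rho(\theta\xi)w,\rho(g)^{-1}v\rangle.\tag{3.1}$$

**Theorem 3.2.4.** *The following are equivalent.*

1. *$\mathcal D(\rho)$ is cyclic.*
2. *$\rho$ is holomorphically induced from the $H$-representation on $V(\rho)$.*
3. *$\rho$ is holomorphically induced from some unitary $H$-representation.*

*Proof.* Assume (1), and let $J$ be the inclusion of $V(\rho)$. By Lemma 3.2.1, $\mathcal D(\rho)$ is dense in $V(\rho)$. For $v,w\in\mathcal D(\rho)$, the map $f_v$ is analytic and (3.1) vanishes for $\xi\in\mathfrak n_+$. Thus $\mathcal D(\rho)\subseteq\mathcal D_\Phi$, which proves (2). Clearly (2) implies (3).

Assume (3). For $v\in\mathcal D_\Phi$, the function $c_{v,v}(g)=\langle v,f_v(g^{-1})\rangle$ is analytic, so $v\in\mathcal H^\omega$ by Theorem 2.1.1. For $w\in\mathcal D_\Phi$, (3.1) shows that $d\rho(\mathfrak n_-)w$ is orthogonal to the total set $\rho(G)\mathcal D_\Phi$. Hence $\mathcal D(\rho)$ contains the cyclic subspace $\mathcal D_\Phi$. ∎

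### 3.3 Uniqueness and commutants

**Theorem 3.3.1.** *Let $\rho_1,\rho_2$ be unitary $G$-representations for which $\mathcal D(\rho_1)$ and $\mathcal D(\rho_2)$ are cyclic. Every unitary $H$-intertwiner $u:V(\rho_1)\to V(\rho_2)$ extends uniquely to a unitary $G$-intertwiner.*

*Proof.* Take $v\in\mathcal D(\rho_1)$ and $w\in u^{-1}\mathcal D(\rho_2)$. Then $c_{w,v}\in\mathcal F$ because $v$ is analytic, and $c_{uw,uv}\in\mathcal F$ because $uw$ is analytic. The two functions agree on $H$, so they are equal. By Lemma 3.2.1, both $v$ and $w$ range over dense subspaces of $V(\rho_1)$. The equality thus holds for all $v,w\in V(\rho_1)$, and Lemma 2.1.2 applies. ∎

**Corollary 3.3.2.** *If $\mathcal D(\rho)$ is cyclic, then restriction is an isomorphism of von Neumann algebras $\mathcal B(\mathcal H)^G\to\mathcal B(V(\rho))^H$.*

*Proof.* Operators in $\mathcal B(\mathcal H)^G$ preserve $\mathcal H^\infty$ and commute with $d\rho$, so they preserve $V(\rho)$. Restriction is therefore a $*$-homomorphism. It is injective because $V(\rho)$ is cyclic. By Theorem 3.3.1 its image contains all unitaries of $\mathcal B(V(\rho))^H$, and these span that algebra. ∎

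## 4 Arveson spectra in half-lines

Let $E$ be a complex Fréchet space. A map $\mathbb R^d\to E$ is *polynomially bounded* if its composition with each continuous seminorm is bounded by a polynomial. For a Schwartz function $f\in\mathcal S(\mathbb R)$, put $\hat f(p):=\int f(t)e^{itp}\,dt$. For $a\in\mathbb R$, define the translation-invariant space

$$\mathcal S_a:=\{f\in\mathcal S(\mathbb R):\hat f\in C_c^\infty((-\infty,a))\}.$$

**Definition 4.1.1.** A continuous, polynomially bounded curve $\gamma:\mathbb R\to E$ has *frequencies $\ge a$* if $\int f(t)\gamma(t)\,dt=0$ for all $f\in\mathcal S_a$.

Continuous linear maps preserve this property.

**Lemma 4.1.2.** *Let $F:\mathbb R^2\to E$ be continuous and polynomially bounded. Suppose that each $F(\cdot,t)$ has frequencies $\ge a$ and each $F(s,\cdot)$ has frequencies $\ge b$. Then $t\mapsto F(t,t)$ has frequencies $\ge a+b$.*

*Proof.* Composing with continuous functionals, we may take $E=\mathbb C$. Let $f\in\mathcal S_{a+b}$, and choose $\varepsilon>0$ with $f\in\mathcal S_{a+b-\varepsilon}$. For $k$ with $\hat k\in C_c^\infty(\mathbb R)$, consider the absolutely convergent integral

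$$I(k):=\iint f(t)\,k(s-t)\,F(s,t)\,ds\,dt .$$

If $\operatorname{supp}\hat k\subseteq(-\infty,a)$, the integral over $s$ vanishes for each $t$. If $\operatorname{supp}\hat k\subseteq(a-\varepsilon,\infty)$, the Fourier transform of $t\mapsto f(t)k(s-t)$ is supported in $\operatorname{supp}\hat f-\operatorname{supp}\hat k\subseteq(-\infty,b)$. In this case the integral over $t$ vanishes for each $s$. A partition of unity now gives $I(k)=0$ for every $k$ under consideration.

Choose $k$ with $\int k=1$, and put $k_n(r):=nk(nr)$. By dominated convergence,

$$0=I(k_n)=\iint f(t)k(r)F(t+r/n,t)\,dr\,dt\ \longrightarrow\ \int f(t)F(t,t)\,dt.\qquad∎$$

Let $\beta$ be a strongly continuous one-parameter group of continuous operators on $E$ with polynomially bounded orbits, and put $\beta_fx:=\int f(t)\beta_tx\,dt$. The *Arveson spectrum* $\operatorname{Spec}(x)$ is the set of common zeros of those $\hat f$ for which $f\in\mathcal S(\mathbb R)$ and $\beta_fx=0$. The next lemma is standard; compare [NSZ15, App. A.3].

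**Lemma 4.1.3.** *The orbit $t\mapsto\beta_tx$ has frequencies $\ge a$ if and only if $\operatorname{Spec}(x)\subseteq[a,\infty)$.*

*Proof.* For each $p<a$, some $f\in\mathcal S_a$ has $\hat f(p)\ne0$. This gives one direction.

Conversely, let $\operatorname{Spec}(x)\subseteq[a,\infty)$ and $f\in\mathcal S_a$. Cover $\operatorname{supp}\hat f$ by finitely many sets $\{\hat f_j\ne0\}$ with $\beta_{f_j}x=0$. A partition of unity gives $\hat f=\sum_j\hat k_j\hat f_j$ with $\hat k_j\in C_c^\infty(\mathbb R)$. Hence $\beta_fx=\sum_j\beta_{k_j}\beta_{f_j}x=0$. ∎

For a unitary group $U_t=e^{itA}$ on $\mathcal H$ with spectral measure $P$, we have $U_f=\hat f(A)$. So the orbit of $\psi$ has frequencies $\ge a$ exactly when $\psi\in P[a,\infty)\mathcal H$.

## 5 Positive energy representations and holomorphic induction

### 5.1 Setting and first observations

Let $\alpha$ be a smooth $\mathbb R$-action on $G$ such that the orbits of $\dot\alpha$ in $\mathfrak g_{\mathbb C}$ are polynomially bounded. This follows from the polynomial growth condition imposed in [Nie26]. Put $H:=(G^\alpha)_0$, let $\mathfrak h\subseteq\mathfrak g$ be the fixed point algebra, and define

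$$\mathfrak n_\pm:=\overline{\{\xi\in\mathfrak g_{\mathbb C}:\pm\operatorname{Spec}(\xi)\subseteq[\delta,\infty)\text{ for some }\delta>0\}}.$$

As in [Nie26], we assume the *splitting condition* $\mathfrak g_{\mathbb C}=\mathfrak n_-\oplus\mathfrak h_{\mathbb C}\oplus\mathfrak n_+$. We do not assume that $G$ is regular.

**Lemma 5.1.1.** *These data satisfy the assumptions of Section 3, and $\mathfrak n_\pm$ are $\dot\alpha$-invariant.*

*Proof.* We have $\alpha_t(e^\xi)=e^{\dot\alpha_t\xi}$. If $\xi$ lies in the domain of an exponential chart and $e^\xi$ is fixed by $\alpha$, then $\dot\alpha_t\xi=\xi$ for small $t$, hence for all $t$. So $H$ is a locally exponential Lie subgroup with Lie algebra $\mathfrak h$.

The maps $\dot\alpha_t$ and $\operatorname{Ad}_h$, $h\in H$, are continuous and commute with $\dot\alpha$, so they preserve $\mathfrak n_\pm$. From $\theta\dot\alpha_f=\dot\alpha_{\bar f}\theta$ we get $\operatorname{Spec}(\theta\xi)=-\operatorname{Spec}(\xi)$, so $\theta$ exchanges $\mathfrak n_\pm$. Finally, Lemma 4.1.2 applied to $F(s,t)=[\dot\alpha_s\xi,\dot\alpha_t\eta]$, together with Lemma 4.1.3, shows that $\mathfrak n_+$ is a subalgebra. Hence so is $\mathfrak n_-$. ∎

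For a smooth unitary representation $\rho$ of $G^\sharp$, we form $N(\rho)$, $V(\rho)$ and $\mathcal D(\rho)$ using $\rho|_G$. The first two are closed and invariant under $H\times\mathbb R$. Let $\sigma$ be the representation of $H\times\mathbb R$ on $V(\rho)$, and let $A_V$ be the part of $A$ in $V(\rho)$.

**Lemma 5.1.2.** *If $\psi\in\mathcal H^\infty\cap P[m,\infty)\mathcal H$ and $\xi\in\mathfrak n_+$, then $d\rho(\xi)\psi\in P(m,\infty)\mathcal H$.*

*Proof.* By continuity in $\xi$, we may assume that $\operatorname{Spec}(\xi)\subseteq[\delta,\infty)$ with $\delta>0$. For $\phi\in\mathcal H^\infty$, put

$$F(s,t):=\langle\phi,d\rho(\dot\alpha_s\xi)U_t\psi\rangle=-\langle d\rho(\theta\dot\alpha_s\xi)\phi,U_t\psi\rangle .$$

The second expression shows that $F$ is continuous and polynomially bounded. For fixed $t$, it is a continuous linear functional of $\dot\alpha_s\xi$. For fixed $s$, it is a continuous linear functional of $U_t\psi$. By Lemma 4.1.2, the function $F(t,t)=\langle\phi,U_td\rho(\xi)\psi\rangle$ has frequencies $\ge m+\delta$. As $\mathcal H^\infty$ is dense, $d\rho(\xi)\psi\in P[m+\delta,\infty)\mathcal H$. ∎

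**Remark 5.1.3.** Using $G^\sharp$-smooth vectors, as [Nie26] does, gives the same smooth representations and the same space $V(\rho)$. Indeed, for $\psi\in\mathcal H^\infty$ and $f\in C_c^\infty(\mathbb R)$,

$$\rho(g)U_sU_f\psi=\int f(t-s)\,U_t\,\rho(\alpha_{-t}(g))\psi\,dt .$$

All derivatives of the integrand in $(g,s)$ are jointly continuous, and locally $t$ stays in a compact set. So $U_f\psi$ is $G^\sharp$-smooth. Such vectors approximate $\psi$, and they lie in $N(\rho)$ if $\psi$ does.

### 5.2 Positive energy representations

**Theorem 5.2.1.** *For a smooth unitary representation $\rho$ of $G^\sharp$, the following are equivalent.*

1. *$A\ge0$, the space $V(\rho)$ is cyclic, and $V(\rho)\cap\mathcal H^\omega$ is dense in $V(\rho)$.*
2. *$A_V\ge0$ and $\rho|_G=\operatorname{HolInd}_H^G(\sigma|_H)$.*

*In this case $\inf\operatorname{Spec}(A)=\inf\operatorname{Spec}(A_V)$.*

*Proof.* Apart from positivity, each of (1) and (2) says that $\mathcal D(\rho)$ is cyclic, by Lemma 3.2.1 and Theorem 3.2.4. Assume that it is. Since $\operatorname{Spec}(A_V)\subseteq\operatorname{Spec}(A)$, it suffices to show that $A_V\ge m$ implies $A\ge m$, for $m\in\mathbb R$.

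Let $A_V\ge m$ and put $\mathcal K:=P[m,\infty)\mathcal H$, so that $V(\rho)\subseteq\mathcal K$. The space $V(\rho)\cap\mathcal H^\infty$ is invariant under $d\rho(\mathfrak b_-)$. By Lemma 5.1.2, the larger space $\mathcal K\cap\mathcal H^\infty$ is invariant under $d\rho(\mathfrak n_+)$. Thus, for $v\in\mathcal D(\rho)$ and $w\perp\mathcal K$, every ordered derivative

$$\langle w,d\rho(\xi_1)\cdots d\rho(\xi_n)v\rangle$$

of $c_{w,v}$ vanishes. Lemma 3.1.1 gives $w\perp\rho(G)\mathcal D(\rho)$. Hence $w=0$ and $\mathcal K=\mathcal H$. ∎

**Corollary 5.2.2.** *Let $\rho,\rho_1,\rho_2$ satisfy the conditions of Theorem 5.2.1.*

1. *Restriction gives isomorphisms of von Neumann algebras $\mathcal B(\mathcal H)^G\cong\mathcal B(V(\rho))^H$ and $\mathcal B(\mathcal H)^{G^\sharp}\cong\mathcal B(V(\rho))^{H\times\mathbb R}$.*
2. *If $V(\rho_1)\cong V(\rho_2)$ as unitary $H$-representations, then $\rho_1|_G\cong\rho_2|_G$. If they are equivalent as unitary $(H\times\mathbb R)$-representations, then $\rho_1\cong\rho_2$.*

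*Proof.* The statements about $G$ are Corollary 3.3.2 and Theorem 3.3.1. If $T$ is a bounded $G$-intertwiner from $\rho_1$ to $\rho_2$, then so is $\rho_2(e,t)T\rho_1(e,-t)$. If $T|_{V(\rho_1)}$ intertwines the $\mathbb R$-actions, these two operators agree on the cyclic subspace $V(\rho_1)$, so they are equal. This gives the statements about $G^\sharp$. ∎

### 5.3 Ground state representations

**Theorem 5.3.1.** *For a smooth unitary representation $\rho$ of $G^\sharp$, the following are equivalent.*

1. *$\rho$ is analytically ground state.*
2. *$\rho|_G=\operatorname{HolInd}_H^G(\sigma|_H)$ and $V(\rho)=\mathcal H(0)$.*

*In this case restriction is an isomorphism $\mathcal B(\mathcal H)^G\cong\mathcal B(\mathcal H(0))^H$. Two such representations of $G^\sharp$ are unitarily equivalent if the $H$-representations on their energy-zero subspaces are.*

*Proof.* Assume (1). Lemma 5.1.2 with $m=0$ gives $\mathcal H(0)\subseteq N(\rho)$. So $W:=\mathcal H(0)\cap\mathcal H^\omega$ is an $H$-invariant cyclic subspace of $\mathcal D(\rho)$. Lemma 3.2.1 yields $V(\rho)=\overline W=\mathcal H(0)$, and Theorem 3.2.4 gives (2).

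If (2) holds, then $A_V=0$, and Theorem 5.2.1 gives (1). The remaining claims follow from Corollary 5.2.2, since $\mathbb R$ acts trivially on $\mathcal H(0)$. ∎

The same method shows that the $\mathbb R$-action need not be given in advance. Compare [Nie26, Prop. 7.1.18], where positive energy and irreducibility are assumed.

**Proposition 5.3.2.** *Every holomorphically induced representation $\rho$ of $G$ has a unique analytically ground state extension to $G^\sharp$.*

*Proof.* Each $\alpha_t$ is analytic, being linear in an exponential chart. It fixes $H$ pointwise, and $\dot\alpha_t$ preserves $\mathfrak n_\pm$. So $\rho$ and $\rho\circ\alpha_t$ have the same spaces $\mathcal D$ and $V$, with the same $H$-action. Theorem 3.3.1 extends the identity of $V(\rho)$ to a unitary $U_t$ with

$$U_t\rho(g)v=\rho(\alpha_t(g))v\qquad(g\in G,\ v\in V(\rho)).$$

This formula shows that $U$ is a strongly continuous one-parameter group implementing $\alpha$, with $A_V=0$. Theorem 5.2.1 gives $A\ge0$. Lemmas 5.1.2 and 3.2.1 then give $V(\rho)\subseteq\mathcal H(0)\subseteq N(\rho)=V(\rho)$, so the extension is analytically ground state by Theorem 5.3.1. Any such extension fixes $V(\rho)$ pointwise, and hence satisfies the displayed formula. ∎

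## 6 Examples

**Example 6.1.1** (Periodic actions). Let $\alpha$ be smooth and $2\pi$-periodic. The orbits of $\dot\alpha$ are then smooth and bounded. Each $\xi\in\mathfrak g_{\mathbb C}$ is the sum of its Fourier modes $\xi_n$, which decay rapidly in every seminorm. The spaces $\mathfrak n_+$ and $\mathfrak n_-$ consist of the elements with only positive, respectively only negative, modes. The splitting condition follows, so Section 5 applies to every smooth circle action on a connected BCH Fréchet–Lie group.

**Example 6.1.2** (Continuous inverse algebras). Let $\mathcal A$ be a complex Fréchet continuous inverse algebra with a continuous involution and a smooth circle action by $*$-automorphisms. The identity component of its unitary group is a BCH Fréchet–Lie group; see [Glö02] and [Nie26, Ex. 8.1.7]. The latter reference has to assume that $\mathcal A^\times$ is regular. By Example 6.1.1, Theorem 5.3.1 holds for this group without that assumption.

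## Appendix A. Non-trivial extensions

We keep the setting of Section 3 and recover Theorems 4.2.4, 4.3.4 and 4.4.3 of [Nie26].

An *extension pair* $(\sigma,\chi)$ consists of a unitary representation $\sigma$ of $H$, a dense subspace $\mathcal D_\chi\subseteq V_\sigma$ of $\sigma$-analytic vectors, and a representation $\chi$ of $\mathfrak b_-$ on $\mathcal D_\chi$ extending $d\sigma$. Holomorphic induction from $(\sigma,\chi)$ is defined by replacing condition (2) of Definition 3.2.2 with the following one: $\mathcal D_\chi$ is the set of all $v$ such that $f_v$ is analytic and

$$\langle w,L_{\theta\xi}f_v\rangle=\langle\chi(\xi)w,f_v\rangle\qquad(\xi\in\mathfrak b_-,\ w\in\mathcal D_\chi).\tag{A.1}$$

Let $\mathcal C$ be the algebra of all $T\in\mathcal B(V_\sigma)^H$ such that $T$ and $T^*$ preserve $\mathcal D_\chi$ and commute with $\chi$.

**Proposition A.1.1.** *A unitary representation $\rho$ is holomorphically induced from $(\sigma,\chi)$ if and only if $V_\sigma$ embeds as a cyclic $H$-subrepresentation of $\mathcal H$ with $\mathcal D_\chi=V_\sigma\cap\mathcal H^\omega$ and $\chi(\xi)=d\rho(\xi)|_{\mathcal D_\chi}$ for $\xi\in\mathfrak b_-$.*

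*In this case $(\sigma,\chi)$ determines $\rho$ up to unitary equivalence. Moreover, $\mathcal C$ is a von Neumann algebra, and restriction maps the algebra of operators in $\mathcal B(\mathcal H)^G$ that commute with the projection onto $V_\sigma$ isomorphically onto $\mathcal C$.*

*Proof.* Identify $V_\sigma$ with a cyclic subspace as in Section 3.2. By Theorem 2.1.1, $f_v$ is analytic exactly when $v\in\mathcal H^\omega$. So either condition implies $\mathcal D_\chi\subseteq\mathcal H^\omega$. By (3.1), for analytic $v$ equation (A.1) says that $d\rho(\xi)w-\chi(\xi)w\perp\rho(G)v$. If this holds for all $v\in\mathcal D_\chi$, then $\chi(\xi)w=d\rho(\xi)w$ by cyclicity. Conversely, the latter identity gives (A.1) for all $v\in V_\sigma\cap\mathcal H^\omega$. This proves the equivalence.

For $v,w\in\mathcal D_\chi$, the ordered derivatives of $c_{w,v}$ are

$$(-1)^k\big\langle\chi(\theta\xi_k)\cdots\chi(\theta\xi_1)w,\ \chi(\xi_{k+1})\cdots\chi(\xi_n)v\big\rangle,$$

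where $\xi_1,\dots,\xi_k$ form the block in $\mathfrak n_+$. They depend only on $\chi$, so Lemmas 3.1.1 and 2.1.2 give uniqueness.

The same formula and Lemma 3.1.1 give $c_{w,Tv}=c_{T^*w,v}$ for $T\in\mathcal C$. Thus $\mathcal C$ lies in the von Neumann algebra $\mathcal N:=(J^*\rho(G)J)'$. By Lemma 2.1.2, each unitary in $\mathcal N$ extends to a unitary in $\mathcal B(\mathcal H)^G$ commuting with the projection onto $V_\sigma$. So $\mathcal N$ lies in the image of the restriction map. By the first part, that image lies in $\mathcal C$. The three algebras therefore coincide, and restriction is injective because $V_\sigma$ is cyclic. ∎
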